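\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimality and Limits of Antenna Combining\\ for the MIMO Downlink Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
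\maketitle

\begin{abstract}
A fast fading downlink with $M$ transmit antennas and $K$ mobiles of $N \geq 2$
antennas each is considered, in which the transmitter learns the fading only
through rate-limited feedback. At SNR $P$, zero-forcing with receive antenna
combining is known to deliver $m$ streams with about $m(m-N)\log P$ feedback
bits in total. It is shown that no system can do with less once $m$ reaches a
threshold smaller than $2.21N$. From that point on, the tradeoff between
feedback and multiplexing gain is determined exactly for all $M$ and $K$. The
converse covers every quantizer and every code, even if the feedback is
computed jointly from all past and future channels. Some threshold is
unavoidable: at non-integer gains between $N$ and $2N-2$, a scheme in which
mobiles cancel a shared stream needs strictly less feedback than combining,
by a factor as large as $(N+1)/2$. For two-antenna mobiles the entire
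tradeoff is found.
\end{abstract}

\section{Introduction}

A transmitter with $M$ antennas can serve several mobiles at once only if it
knows their channels accurately, and this knowledge usually has to be paid for
with feedback. With single antenna mobiles, zero-forcing keeps its
multiplexing gain $M$ if each mobile sends $(M-1)\log P$ bits per fading
block, where $P$ is the SNR \cite{Jindal06}. Jindal \cite{Jindal08} showed that
a mobile with $N$ antennas can lower this to $(M-N)\log P$ bits by
\textit{quantization-based combining} (QBC), in which it selects the linear
combination of its antennas that is easiest to describe. Block
diagonalization, which sends $N$ streams to each of $M/N$ mobiles, needs the
same total \cite{Ravindran08}. The conclusion of \cite{Jindal08} leaves open
which use of the receive antennas is best once feedback is counted:
combining, multiple streams, or interference cancellation. Later studies such
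as \cite{Bjornson13, Rao14} compare or optimize particular linear schemes.

In this paper we take up the question over all schemes. Let $b^*(d)\log P$ be
the least total feedback per block with which a sum rate of $d\log P$ can be
approached at high SNR. QBC on $m$ of the transmit antennas costs $m(m-N)$, and
time sharing gives the piecewise linear interpolation $q(d)$ of these values.
Our main result (Theorem \ref{thm-main}) is that
\begin{equation*}
b^*(d) = q(d) \qquad \textrm{for } m_0 \leq d \leq \min(M,KN),
\end{equation*}
where $m_0 = 3$ for $N=2$, $m_0 = 2N$ for $3 \leq N \leq 8$, and $m_0 < 2.21N$
for every $N$. In this range no feedback can be saved by dirty paper coding,
interference alignment, nonlinear receivers, cooperation between the
quantizers, or additional antennas at the transmitter.

At smaller gains the answer changes. A mobile can use its antennas to cancel a
stream that it received cleanly in another block, and it then needs less
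feedback or none. We show that such \textit{stream sharing} beats QBC at every
non-integer gain between $N$ and $2N-2$, given three mobiles. The smallest
valid threshold therefore lies between $2N-2$ and $2.21N$. A gain of $N+s/2$,
for $s \leq N$, costs between $s(s+1)/2$ and $s^2$, whereas QBC pays more than
$sN/2$. For $N=2$ the bounds meet at every gain.

The converse rests on a structural fact: every system behaves as if it used
combining. We show that each mobile can decode from a smallest set of linear
combinations of its antennas. Each of these combinations costs as many feedback
bits as the input entropy that the mobile leaves unresolved, less a rebate for
the freedom to choose it. Summing these costs over the mobiles leads to a small
optimization problem, in which the threshold appears.

Two limitations should be stated at the outset. The converse assumes that the
fading changes in every channel use, as in \cite{LSW05, DJ16}, and we do not
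prove it for longer blocks. Also, for $N \geq 3$ and $N+\frac12 < d < m_0$ we
obtain bounds but not the exact tradeoff.

Section \ref{sec-system} gives the model and reviews earlier results, and
Section \ref{sec-sharing} describes stream sharing. Section \ref{sec-combining}
states the structural theorem, which Section \ref{sec-analysis} turns into the
tradeoff. Section \ref{sec-compare} compares the techniques and Section
\ref{sec-conclusion} concludes.

\section{System Model and Preliminaries} \label{sec-system}

The transmitter has $M$ antennas and each of $K \geq 2$ mobiles has $N$
antennas, with $2 \leq N < M$. In block $t$, which consists of one channel use,
mobile $k$ receives
\begin{equation}
\by_{k,t} = \bH_{k,t}\bx_t + \bz_{k,t}, \qquad t = 1,\ldots,n.
\end{equation}
The entries of the $N \times M$ matrices $\bH_{k,t}$ and of the noise vectors
$\bz_{k,t}$ are iid $\CN(0,1)$, and $\E\sum_t \|\bx_t\|^2 \leq nP$. We write
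$\bH_k$ for all the channels of mobile $k$ and $\bH$ for those of all mobiles.
Logarithms are to base 2, $H(\cdot)$ is entropy, and $\|\cdot\|$ applied to a
matrix is the operator norm.

\subsection{Finite Rate Feedback Model}

The feedback is a finite-valued random variable $F$ such that
\begin{equation} \label{eq-feedback}
I(F;\bH) \leq nB
\end{equation}
and $(F,\bH)$ is independent of the messages and the noise. Thus $B$ is the
feedback per block summed over the mobiles. This includes the model of
\cite{Jindal08}, in which each mobile quantizes its current channel with a fixed
or random codebook. It also includes variable-rate, delayed, joint and
noncausal quantization. It does not include feedback of the received signals.

The messages $W_1,\ldots,W_K$ are independent and uniform with sum rate $R$.
The input $\bx = (\bx_1,\ldots,\bx_n)$ is an arbitrary function of the messages
and $F$. Mobile $k$ decodes $W_k$ from its outputs, $\bH_k$ and $F$; our
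converse is unchanged if it knows all of $\bH$. A pair $(d,b)$ is
\textit{achievable} if there is a family of such systems, with any lengths
$n=n(P)$, for which the error probability tends to zero, $R/\log P \to d$ and
$\limsup B/\log P \leq b$ as $P \to \infty$. Let $b^*(d)$ be the infimum of such
$b$. By time sharing, $b^*$ is convex.

\subsection{Zero-Forcing with Combining}

Let $q(d)$ be zero for $d \leq N$, and let it interpolate linearly between the
values $q(m) = m(m-N)$ at the integers $m \geq N$. This function is convex, and
on $[m,m+1]$ it equals
\begin{equation} \label{eq-line}
q_m(d) = (2m+1-N)\,d - m(m+1).
\end{equation}
The next lemma is the scaling law of \cite{Jindal08, Ravindran08}. We include a
short proof in a form that allows any number of streams per mobile.

\begin{lemma} \label{lemma-qbc}
$b^*(d) \leq q(d)$ for $d \leq \min(M,KN)$.
\end{lemma}
\begin{IEEEproof}
It suffices to treat an integer gain $m \geq N$. Use $m$ transmit antennas. A
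mobile with $N \times m$ channel $\bG$ applies the inverse of the first $N$
columns $\bG_1$, which reduces its channel to $[\bI_N ~ {\bf E}]$. Give each
mobile at most $N$ consecutively numbered streams, and let stream $a$ be
received on row $a$ (mod $N$). The $m-N$ entries of ${\bf E}$ in that row are
fed back with quantization step $P^{-1/2}$.

The $m$ rows in use form a square matrix $\bA$. Its determinant is a polynomial
in the entries fed back. The polynomial is nonzero, since the last $m-N$ rows
can be completed by an identity matrix and the first $N$ by zeros. Hence $\bA$
is invertible almost surely. The transmitter sends $\hat{\bA}^{-1}\bu$, where
$\hat{\bA}$ is the quantized matrix and $\bu$ holds Gaussian data symbols of
power proportional to $P$.

Given $\eta>0$, the norms of $\bG$, $\bG_1^{-1}$ and $\hat{\bA}^{-1}$ stay below
a constant with probability at least $1-\eta$ for all large $P$. Other blocks
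are erased, at the cost of one flag bit per mobile. In the remaining blocks
each entry costs $\log P + O(1)$ bits, and each symbol is received with an
additive error of bounded variance. Each stream therefore carries
$(1-\eta)\log P - O(1)$ bits per block. Now let $\eta \to 0$.
\end{IEEEproof}

\subsection{Earlier Converse Results}

Lapidoth, Shamai and Wigger \cite{LSW05} showed that channel knowledge of fixed
precision reduces the multiplexing gain, and \cite{CJS07} showed that the full
gain needs an error variance of order $1/P$. The aligned image set method of
Davoodi and Jafar \cite{DJ16} bounds the gain of $K$ single antenna mobiles by
$1+\alpha_2+\cdots+\alpha_K$, where $\alpha_k$ measures how fast the conditional
density of the $k$-th channel grows with $P$. This bound is tight for two
mobiles, but it yields a feedback requirement that is only linear in the gain.
For multiple antenna mobiles, the two-user region is known under a prescribed
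error model \cite{DJ20}. Other bounds assume that each channel is known
perfectly, with delay, or not at all \cite{TJSP13, TJS12, Rassouli16}.

These models fix the shape of the transmitter's uncertainty. A quantizer is
free to choose that shape, and the saving of QBC comes from this freedom. We
know of no published converse that matches $q(d)$ for multiple antenna mobiles.

\section{Stream Sharing for Reduced Feedback} \label{sec-sharing}

Consider two mobiles, $N+1$ transmit antennas and two blocks. In the first
block, mobile 1 feeds back one reduced row, which has a single unknown entry.
It receives a symbol $u$ free of interference, while $N$ symbols for mobile 2
are sent in the null space of that row. In the second block the roles are
exchanged and the \textit{same} $u$ is sent. Each mobile now knows $u$, cancels
it from the other block, and solves for its own $N$ symbols. The gain is
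$N+\frac12$ and the feedback is $\log P$ per block, against
$\frac{N+1}{2}\log P$ for QBC. With single antenna mobiles this is the
alternating scheme of Tandon, Jafar, Shamai and Poor \cite{TJSP13}. The
following lemma extends the idea to more streams and more mobiles.

\begin{lemma} \label{lemma-sharing}
Let $j$, $s$ and $p$ be integers with $2 \leq j \leq K$, $1 \leq s \leq N$,
$N \leq p \leq (j-1)N$ and $p+s \leq M$. Then
\begin{equation}
b^*(p + s/j) \leq p(p-N) + s(p+s-N).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Use $p+s$ antennas and groups of $j$ blocks. A vector $\bu$ of $s$ symbols,
which carries data for mobile 1, is sent in every block of the group. In block
$a$, mobile $a$ reduces its channel as in Lemma \ref{lemma-qbc} and feeds back
the first $s$ rows, which have $s(p+s-N)$ unknown entries. Let the $p$
orthonormal columns of $\bV$ span the null space of the quantized rows, and send
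\begin{equation*}
\bx = \begin{bmatrix} \bu \\ {\bf 0} \end{bmatrix} + \bV\bx'.
\end{equation*}
Mobile $a$ obtains $\bu$ with an error of bounded variance. At the end of the
group all $j$ mobiles hold such a copy, and they subtract the contribution of
$\bu$ from their other blocks. In block $a$ the other $j-1$ mobiles then see
$\bx'$ through $N \times p$ channels that are iid Gaussian, because $\bV$ is
orthonormal and independent of their fading. Lemma \ref{lemma-qbc} delivers $p$
streams to them with feedback $p(p-N)$.

A group is discarded if any of its blocks is erased or has a channel of
excessive norm, which can be made arbitrarily rare. Every other group carries
$jp+s$ symbols.
\end{IEEEproof}

For $p=N$ only one mobile describes its channel in each block. For $p>N$ the
feedback takes two rounds, since the second round depends on $\bV$.

\section{Combining in an Arbitrary System} \label{sec-combining}

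We now fix a family of systems that achieves $(d,b)$ and show that combiners
can be extracted from it.

\subsection{General Description}

The symbol $o$ denotes a \textit{negligible} quantity, meaning one that is
$o(n\log P)$ as $P \to \infty$. The letter $C$ denotes constants that do not
depend on $P$, $n$ or the parameter $\epsilon$ below. Let $\Omega$ be the set of
message tuples $\omega=(w_1,\ldots,w_K)$, so that $\log|\Omega| = dn\log P+o$. A
subset $\Omega'$ is \textit{large} if $\log|\Omega'| = \log|\Omega|-o$. For a
complex vector ${\bf v}$, let $[{\bf v}]$ be obtained by rounding all real and
imaginary parts down to integers. We write $[\bA\bx]$ for the sequence
$([\bA_t\bx_t])_{t \leq n}$.

A \textit{combiner} is a sequence $\bS=(\bS_t)$ of $N \times N$ matrices with
$0 \prec \bS_t \preceq \bI$. Let $\lambda_{t,1} \geq \cdots \geq \lambda_{t,N}$
be the eigenvalues of $\bS_t$. The \textit{volume} and the \textit{rebate} of the
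combiner are
\begin{equation}
v(\bS) = \sum_t \log\det(\bI+P\bS_t), \qquad
r(\bS) = \sum_t \sum_{i<j} \log\frac{\lambda_{t,i}}{\lambda_{t,j}}.
\end{equation}
If mobile $k$ uses the combiner $\bS_k$, with eigenvalues $\lambda_{k,t,i}$, we
define
\begin{equation}
Y_k = [\bH_k\bx], \qquad U_k = [\bS_k^{1/2}\bH_k\bx], \qquad
X_k^{(i)} = \big([\lambda_{k,t,i}^{1/2}\,\bx_t]\big)_{t \leq n}.
\end{equation}
These are the full output, the combined output, and the whole input seen at the
resolution of the $i$-th combined antenna.

As an example, suppose that each $\bS_t$ has $j$ eigenvalues equal to 1 and the
others equal to $1/P$. The mobile then keeps $j$ combinations of its antennas,
and the rebate is $j(N-j)\log P$ per block, the number of bits needed to
specify them. The variable $X_k^{(i)}$ is the input at noise level for
$i \leq j$ and carries almost nothing for $i>j$.

\subsection{Feedback Cost of a Combiner}

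\begin{theorem} \label{thm-combiner}
Let $(d,b)$ be achievable and $0<\epsilon<1$. Along a sequence $P \to \infty$
one can fix a realization of $(F,\bH)$, a large set $\Omega^*$, and combiners
$\bS_1,\ldots,\bS_K$ with eigenvalues in $[1/P,1]$, such that the following
hold for $\omega$ uniform on $\Omega^*$:
\begin{align}
&\sum_{k,t}\|\bH_{k,t}\|^2 \leq n\log P, \qquad
 \sum_t\|\bx_t\|^2 \leq 4nP\log P, \label{eq-norms}\\
&H(W_k|U_k) = o \quad \textrm{for all } k, \label{eq-decode}\\
&H(Y_k|U_k) \geq v(\bI)-v(\bS_k)-o \quad \textrm{for all } k, \label{eq-saturate}\\
&\sum_{k=1}^K \Big( \sum_{i=1}^N H(X_k^{(i)}|U_k) - r(\bS_k) \Big)
 \leq (b+C\epsilon)\,n\log P + o. \label{eq-cost}
\end{align}
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Thus the combined output suffices for decoding, and the discarded part of the
output has full entropy. Inequality (\ref{eq-cost}) is the feedback cost. For
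QBC with $m$ streams, each mobile keeps one combination, leaves $m-1$ streams
unresolved and earns a rebate of $N-1$, so (\ref{eq-cost}) is tight.

We will often compare quantizations through two elementary facts. First, if
$\bA_t$ and $\bB_t$ have a bounded number of rows and
$\bA_t^H\bA_t \preceq c_t\bB_t^H\bB_t$, then
\begin{equation} \label{eq-compare}
H\big([\bA\bx] \,\big|\, [\bB\bx]\big) \leq C\sum_t \log(2+c_t),
\end{equation}
because $[\bB_t\bx_t]$ confines $\bA_t\bx_t$ to a ball of radius $C\sqrt{c_t}$.
Second, under (\ref{eq-norms}), concavity and the maximum entropy bound give
\begin{equation} \label{eq-small}
\sum_{k,t}\log(2+\|\bH_{k,t}\|^2) = o, \qquad H\big([P^{-1/2}\bx]\big) = o.
\end{equation}

\section{Feedback Analysis} \label{sec-analysis}

We first reduce Theorem \ref{thm-combiner} to a problem about one power level of
one block. We then bound the solution of that problem and derive the tradeoff.

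\subsection{Reduction to a Single Cell}

A \textit{profile} consists of integers $s_k \in \{0,\ldots,N\}$ and real numbers
$\delta_k,\tau_k$, for $k=1,\ldots,K$, such that
\begin{equation} \label{eq-profile}
0 \leq \delta_k \leq s_k, \qquad \tau_k \leq s_k-\delta_k, \qquad \sum_k \tau_k = 0.
\end{equation}
Its \textit{gain} and \textit{cost} are
\begin{equation}
D = \sum_k \delta_k, \qquad \Gamma = \sum_k s_k\,(D-N+\tau_k)^+,
\end{equation}
where $a^+=\max(a,0)$. Informally, mobile $k$ keeps $s_k$ combinations, of which
$\delta_k$ carry new information. The other $s_k-\delta_k$ are shared, and allow
it to take over a load $\tau_k$ from other mobiles.

\begin{lemma} \label{lemma-reduction}
If $\alpha \geq 0$ and $\Gamma \geq \alpha D-\alpha_0$ for every profile, then
$b^*(d) \geq \alpha d-\alpha_0$ for every $d$.
\end{lemma}
\begin{IEEEproof}
Let $(d,b)$ be achievable, and apply Theorem \ref{thm-combiner} with
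$\epsilon=1/L$ for an integer $L \geq 2$. Put $\beta=\lceil P^{1/(2L)}\rceil$ and
measure entropy in units of $\log\beta^2$, so that $n\log P$ is asymptotic to
$nL$ units. We write $\gtrsim$ and $\lesssim$ for inequalities that hold up to
$Cn$ units when $P$ is large.

\textit{Step 1: Digits.} We split the signals into power levels, as in the
deterministic model of \cite{ADT11}. Let $y_{k,t,i}$ be the component of
$\bH_{k,t}\bx_t$ along the $i$-th eigenvector of $\bS_{k,t}$. For $l=1,\ldots,L$,
the $l$-th digit of a number $y$ is $[\beta^{l-L}y]-\beta[\beta^{l-1-L}y]$, and
its entropy is at most one unit. The first $l$ digits and the leading part
$[\beta^{-L}y]$ together are equivalent to $[\beta^{l-L}y]$. The leading parts
have negligible total entropy by (\ref{eq-compare}) and (\ref{eq-small}).

Let $\ell_{k,t,i}=\lceil L\log(P\lambda_{k,t,i})/\log P\rceil$. Call the first
$\ell_{k,t,i}$ digits of $y_{k,t,i}$ \textit{kept} and the others
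\textit{discarded}. A \textit{cell} is a pair $z=(t,l)$, so there are $nL$ cells.
In cell $z$, mobile $k$ has $s_{k,z}=\#\{i:\ell_{k,t,i} \geq l\}$ kept digits
$U_{k,z}$ and $N-s_{k,z}$ discarded digits $E_{k,z}$.

The numbers $\beta^{\ell_{k,t,i}-L}$ and $\lambda_{k,t,i}^{1/2}$ agree to within a
factor $2\beta$. By (\ref{eq-compare}), the following therefore hold up to $Cn$
units of conditional entropy. The variable $U_k$ is equivalent to the kept
digits of mobile $k$, and from now on $U_k$ denotes these digits. The variable
$Y_k$ is equivalent to all digits of mobile $k$. The variable $X_k^{(i)}$
determines the digits of all mobiles in the cells
$\cA_{k,i}=\{z : s_{k,z} \geq i\}$. Moreover, up to $Cn$ units,
\begin{equation*}
v(\bI)-v(\bS_k) = \sum_z (N-s_{k,z}), \qquad
r(\bS_k) = \sum_z s_{k,z}(N-s_{k,z}).
\end{equation*}
Write $G_{\cA}$ for all digits in a set of cells $\cA$, and $E_{k,\cA}$ for the
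discarded digits of mobile $k$ there. Theorem \ref{thm-combiner} becomes
\begin{align}
H(U_1,\ldots,U_K) &\gtrsim d\,nL, \label{eq-d1}\\
H(E_{k,\cA}|U_k) &\gtrsim \sum_{z \in \cA}(N-s_{k,z})
  \quad \textrm{for every } \cA, \label{eq-d2}\\
b\,nL &\gtrsim \sum_{k,i} H(G_{\cA_{k,i}}|U_k)
  - \sum_{k,z} s_{k,z}(N-s_{k,z}). \label{eq-d3}
\end{align}
Here (\ref{eq-d2}) follows from the case of all cells, since each digit outside
$\cA$ has entropy at most one.

\textit{Step 2: A random order of the mobiles.} Let $\chi_{k,z}$ be independent
Bernoulli variables, independent of $\omega$, with means $\pi_{k,z}$ to be
chosen. Let $A_{k,z}$ be $U_{k,z}$ if $\chi_{k,z}=0$ and $(U_{k,z},E_{k,z})$
otherwise. Fix an order of the cells. For a set $J$ of mobiles that does not
contain $i$, define
\begin{equation*}
\delta_{i,z}(J) = H\big(A_{i,z} \,\big|\, (A_{i,z'})_{z'<z},\,
 (A_{j,z'})_{j \in J,\ \textrm{all } z'},\, \chi\big).
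\end{equation*}
This is nonincreasing in $J$ and lies between $0$ and
$s_{i,z}+\pi_{i,z}(N-s_{i,z})$.

Now order the mobiles uniformly at random, as in the definition of the Shapley
value \cite{Shapley53}, and let $J$ be the set of predecessors of $i$. Let
$\delta_{i,z}$ be the mean of $\delta_{i,z}(J)$, and let $\delta_{i,z}^k$ be its
mean given that $k$ comes first. Moving $k$ to the front can only add to the
predecessors of another mobile, so
\begin{equation} \label{eq-shapley}
\delta_{i,z}^k \leq \delta_{i,z} \quad (i \neq k), \qquad
\frac1K\sum_k \delta_{i,z}^k = \delta_{i,z}.
\end{equation}
Put $D_z=\sum_i\delta_{i,z}$ and $e_{k,z}=\sum_{i \neq k}\delta_{i,z}^k$. The chain
rule and (\ref{eq-d1}) give
\begin{equation} \label{eq-gain}
\sum_z D_z = H\big((A_{i,z})_{i,z} \,\big|\, \chi\big) \gtrsim d\,nL.
\end{equation}
To bound $H(G_{\cA}|U_k)$, first reveal the variables $A_{k,z}$ with $z \in \cA$
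and use (\ref{eq-d2}). Then reveal those of the other mobiles in a random order,
and condition each term on all the variables that precede it when $k$ comes
first. This gives
\begin{equation*}
H(G_{\cA}|U_k) \gtrsim \sum_{z \in \cA}\big(\pi_{k,z}(N-s_{k,z})+e_{k,z}\big).
\end{equation*}
A cell $z$ belongs to $\cA_{k,i}$ for exactly $s_{k,z}$ values of $i$. Hence
(\ref{eq-d3}) yields
\begin{equation} \label{eq-g}
b\,nL \gtrsim \sum_{k,z} s_{k,z}\,g_{k,z}, \qquad
g_{k,z} = e_{k,z}-(1-\pi_{k,z})(N-s_{k,z}).
\end{equation}

\textit{Step 3: Choice of $\pi$.} Each $g_{k,z}$ is a polynomial in $\pi$. By
Brouwer's theorem, the map that sends $\pi$ to $\pi-g(\pi)$, with every
coordinate clipped to $[0,1]$, has a fixed point. At a fixed point,
$g_{k,z} \geq 0$ if $\pi_{k,z}=0$, and $g_{k,z}=0$ if $0<\pi_{k,z}<1$. If
$\pi_{k,z}=1$, then $g_{k,z} \leq 0$ and also $g_{k,z}=e_{k,z} \geq 0$. Thus
$g_{k,z} \geq 0$ always, and $g_{k,z}>0$ implies $\pi_{k,z}=0$.

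\textit{Step 4: The profile of a cell.} Fix $z$. Let $s_k=s_{k,z}$ if $g_{k,z}>0$
and $s_k=N$ otherwise. Then $\delta_{k,z}(J) \leq s_k$ for all $J$. Let
$\delta_k=\delta_{k,z}$ and $\tau_k=\sum_i\delta_{i,z}^k-D_z$. By
(\ref{eq-shapley}), $\sum_k\tau_k=0$ and
$\tau_k \leq \delta_{k,z}^k-\delta_k \leq s_k-\delta_k$. These numbers therefore
form a profile of gain $D_z$. Also,
\begin{equation*}
D_z-N+\tau_k = \delta_{k,z}^k+e_{k,z}-N \leq g_{k,z},
\end{equation*}
so the cost of the profile is at most $\sum_k s_{k,z}g_{k,z}$. Summing the
hypothesis over the cells and using (\ref{eq-gain}) and (\ref{eq-g}), we get
$b \geq \alpha d-\alpha_0-C(1+\alpha)/L$. Let $L \to \infty$.
\end{IEEEproof}

\subsection{Cost of a Cell}

\begin{lemma} \label{lemma-cell}
A profile of gain $D=N+x$ satisfies:
\begin{enumerate}
\item $\Gamma \geq 2x$;
\item $\Gamma \geq q(D)$ if $x \geq N-1$;
\item $\Gamma \geq x(2x+1)$ if $0 \leq x \leq N-1$;
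\item $\Gamma \geq 4x-1$ if $N=2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We may assume $x>0$. Let $\Sigma=\sum_k s_k$, and let $K'$ be the number of
mobiles with $s_k \geq 1$. Then $K' \geq 2$, since $\Sigma \geq D>N$. Mobiles with
$s_k=0$ have $\tau_k \leq 0$, so
\begin{equation} \label{eq-count}
\sum_{k:\,s_k \geq 1}(x+\tau_k)^+ \geq K'x.
\end{equation}
This proves 1).

The positive parts $\tau_k^+$ and the negative parts $\tau_k^-=(-\tau_k)^+$ have
the same sum $\tau$, and $\tau \leq \Sigma-D$ by (\ref{eq-profile}). A mobile with
$\tau_k>0$ has $s_k \geq 1$, and every mobile has $s_k \leq N$. Hence
\begin{equation} \label{eq-affine}
\Gamma \geq \Sigma x+\tau-N\tau \geq \Sigma(D-N)-(N-1)(\Sigma-D).
\end{equation}
For fixed $\Sigma$ the right side is affine in $D$. It equals $q(D)$ at $D=2N-1$,
and also at $D=\Sigma$ because $\Sigma$ is an integer. Since $q$ is convex, 2)
follows.

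If $\tau_k>0$, then $s_k(x+\tau_k) \geq \delta_k x+(x+1)\tau_k$. Move the total
$(x+1)\tau$ to the mobiles with $\tau_k \leq 0$. Each of them then contributes
\begin{equation*}
s_k(x-\tau_k^-)^+ + (x+1)\tau_k^- \geq x\min(s_k,x+1).
\end{equation*}
Therefore $\Gamma \geq x\sum_k\min(\delta_k,x+1)$. If no $\delta_k$ exceeds $x+1$,
the sum is $N+x$. If exactly one does, the others add up to at least $D-N=x$,
and the sum is at least $2x+1$. If two or more do, it is at least $2x+2$. This
proves 3).

Finally let $N=2$. For $x \geq 1$, statement 2) gives
$\Gamma \geq 5x-2 \geq 4x-1$. Let $x<1$. If $K' \geq 3$, then
$\Gamma \geq 3x$ by (\ref{eq-count}). If $K'=2$ and $\Sigma=4$, both mobiles have
$s_k=2$ and (\ref{eq-count}) gives $\Gamma \geq 4x$. If $\Sigma=3$, then
(\ref{eq-affine}) reads $\Gamma \geq 4x-1$.
\end{IEEEproof}

\subsection{Tradeoff between Feedback and Multiplexing Gain}

Let $m_0$ be the smallest integer $m \geq N$ such that
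\begin{equation} \label{eq-threshold}
(2m-N)^2 \leq 8(m-N)(m-N+1).
\end{equation}
With $\mu=m-N$ this reads $4\mu^2+(8-4N)\mu-N^2 \geq 0$. The quadratic has one
positive root, so (\ref{eq-threshold}) holds for all $m \geq m_0$. Its value at
$\mu=\frac{1+\sqrt2}{2}N-1$ is $4N-4>0$, which gives
\begin{equation*}
m_0 < \frac{3+\sqrt2}{2}\,N < 2.21N.
\end{equation*}
Direct substitution gives $m_0=3$ for $N=2$ and $m_0=2N$ for $3 \leq N \leq 8$.

\begin{theorem} \label{thm-main}
For all $M$, $N$ and $K$, and all $d$ with $m_0 \leq d \leq \min(M,KN)$,
\begin{equation*}
b^*(d) = q(d).
\end{equation*}
In particular, an integer gain $m$ in this range requires
$m(m-N)\log P-o(\log P)$ feedback bits per block.
\end{theorem}
\begin{IEEEproof}
Achievability is Lemma \ref{lemma-qbc}. For the converse let
$m=\lfloor d \rfloor \geq m_0$ and $\mu=m-N$. The line (\ref{eq-line}) is
\begin{equation*}
q_m(N+x) = (2\mu+N+1)x-\mu(\mu+1).
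\end{equation*}
We claim that $\Gamma \geq q_m(N+x)$ for every profile of gain $N+x$. For
$x \leq 0$ the line is nonpositive. For $x \geq N-1$ use Lemma \ref{lemma-cell}
and $q \geq q_m$. For $0<x<N-1$, Lemma \ref{lemma-cell} gives
\begin{equation*}
\Gamma-q_m(N+x) \geq 2x^2-(2\mu+N)x+\mu(\mu+1),
\end{equation*}
and (\ref{eq-threshold}) says that the discriminant of this quadratic is
nonpositive. By Lemma \ref{lemma-reduction}, $b^*(d) \geq q_m(d)=q(d)$.
\end{IEEEproof}

The next theorem describes what happens below the threshold.

\begin{theorem} \label{thm-low}
The following hold.
\begin{enumerate}
\item $b^*(N+x)=2x$ for $0 \leq x \leq \frac12$.
\item If $N=2$, then on $[2,\min(M,2K)]$ the function $b^*$ interpolates linearly
between the points $(2,0)$, $(\frac52,1)$ and $(m,m(m-2))$ for $m=3,4,\ldots$.
\item For every integer $s$ with $1 \leq s \leq \min(N,M-N)$,
\begin{equation*}
\frac{s(s+1)}{2} \leq b^*\Big(N+\frac{s}{2}\Big) \leq s^2.
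\end{equation*}
\item If $K \geq 3$, then $b^*(d)<q(d)$ for every non-integer $d$ with
$N<d<\min(2N-2,M)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Lemma \ref{lemma-sharing} with $j=2$ and $p=N$ gives $b^*(N+s/2) \leq s^2$.
Together with Lemma \ref{lemma-qbc} and time sharing, this proves all the upper
bounds in 1)--3). The lower bounds in 1) and 2) follow from Lemma
\ref{lemma-reduction}, applied to the lines $2x$ and $4x-1$ of Lemma
\ref{lemma-cell}, and from Theorem \ref{thm-main}.

For $N=2$ the lower bound in 3) is contained in 2). For $N \geq 3$ put $x_0=s/2$,
so that $N-1 \geq \frac54 x_0$. Consider the tangent $(4x_0+1)x-2x_0^2$ to
$x(2x+1)$ at $x_0$. By Lemma \ref{lemma-cell} it lies below $\Gamma$ for
$x \leq N-1$. For larger $x$ we have $\Gamma \geq x(x+N)$, which exceeds the
tangent by at least $x^2-\frac{11}{4}x_0x+2x_0^2 \geq 0$. Lemma
\ref{lemma-reduction} gives $b^*(N+x_0) \geq x_0(2x_0+1)$.

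For 4) let $p=\lfloor d \rfloor \leq 2N-3$. Lemma \ref{lemma-sharing} with $j=3$
and $s=1$ gives
\begin{equation*}
b^*\Big(p+\frac13\Big) \leq p(p-N)+p+1-N
 = q\Big(p+\frac13\Big)-\frac{2N-2-p}{3}.
\end{equation*}
Time sharing with the gains $p$ and $p+1$ extends the strict inequality to the
whole interval $(p,p+1)$.
\end{IEEEproof}

\subsection{Effect of the Fading Distribution}

The lower bounds do not depend on Rayleigh fading. Suppose only that
$\E\sum_{k,t}\|\bH_{k,t}\|^2=O(n)$ and that the differential entropy of $\bH$ is
at least $-O(n)$, with arbitrary dependence across blocks and mobiles. In
(\ref{eq-dv}) below, replace $I(F;\bH_k)$ by the mean relative entropy of the law
of $\bH_k$ given $F$ with respect to the iid Gaussian law. These terms add up to
at most the same quantity for $\bH$, which is $I(F;\bH)+O(n)$. The rest of the
proof is unchanged.

\section{Performance Comparisons} \label{sec-compare}

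Table \ref{table-summary} lists the techniques discussed. The antenna
configurations simulated in \cite{Jindal08} for $N \geq 2$ are $(M,N)=(4,2)$,
$(6,2)$ and $(6,3)$, and all of them satisfy $M \geq m_0$. Under fast fading, the
slope $M-N$ found there for each of $M$ mobiles thus cannot be lowered by any
method. The agreement between QBC and block diagonalization observed in
\cite{Jindal08, Ravindran08} is also explained, since both meet the same lower
bound.

\begin{table}
\begin{center}
\begin{tabular}{l|l|l|l}
Technique & Gain & Feedback$/\log P$ & Status \\ \hline
One receive antenna used \cite{Jindal06} & $m$ & $m(m-1)$ & suboptimal for $m \geq 2$ \\ \hline
QBC, block diagonalization & $m$ & $m(m-N)$ & optimal for $m \geq m_0$ \\ \hline
Two mobiles share $s$ streams & $N+s/2$ & $s^2$ & within a factor 2; optimal for $s=1$ \\ \hline
Three mobiles share one stream & $p+1/3$ & $p(p-N)+p+1-N$ & beats QBC for $p<2N-2$ \\ \hline
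\end{tabular}
\caption{Feedback needed by the different techniques} \label{table-summary}
\end{center}
\end{table}

Above the threshold, the cost of a given gain depends on neither $M$ nor $K$. A
system whose feedback is too limited for the full gain therefore loses no
multiplexing gain by switching off transmit antennas. Receive antennas, in
contrast, have a definite value: one more antenna at every mobile saves
$m\log P$ bits at gain $m$, as long as $m$ remains above the threshold.

The factor two in the threshold has a simple explanation. Near gain $m$, one
more stream is worth about $2m-N$ units of feedback. By (\ref{eq-affine}),
spending a stream on sharing saves at most about $m+N$ units. Sharing can pay
only while the saving exceeds the worth of the stream, which requires $m$ to be
below about $2N$.

\section{Conclusion} \label{sec-conclusion}

We have shown that antenna combining with zero-forcing uses the least possible
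feedback at every multiplexing gain from $m_0<2.21N$ up to the maximum. At
smaller gains it is better to use the receive antennas for cancelling shared
streams. For two-antenna mobiles these two techniques together attain the whole
tradeoff.

For $N \geq 3$, the exact tradeoff between $N+\frac12$ and $m_0$ remains open, and
so does the precise position of the threshold. Blocks that span several channel
uses also remain to be treated. Our schemes apply to them unchanged, but the
converse uses independent fading in every channel use, and coherence time is
known to affect bounds of this kind \cite{DJ17}. Finally, our results concern
the coefficient of $\log P$ and do not compare the constant rate offsets of
different techniques.

\appendices

\section{Proof of Theorem \ref{thm-combiner}}

We count the codewords that a mobile cannot distinguish, in the spirit of the
aligned image sets of \cite{DJ16}. From these counts we build a statistic of the
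channel whose mean is small, so that it can be large only at the price of
feedback. We then show that it is large for the smallest combiner that still
permits decoding. The Fourier argument is modeled on Falconer's bound for
exceptional projections \cite{Falconer82} and on the high-low method
\cite{GSW19}. Here it is run in $N$ rounds and in all blocks at once.

When a single mobile $k$ is under discussion, we write $\bH_t$ for $\bH_{k,t}$. A
fixed value of $F$ makes the input a function $\bx(\omega)$ of the messages.

\subsection{Counting Neighbors}

Let $\bQ=\textrm{diag}(\bQ_1,\ldots,\bQ_n) \succeq 0$ have $M \times M$ blocks. For
$\cM \subseteq \Omega$ define
\begin{equation*}
\kappa_{\bQ}(\omega;\cM) = \sum_{\omega' \in \cM:\ w_k'=w_k}
 e^{-\Delta^H\bQ\Delta}, \qquad \Delta=\bx(\omega)-\bx(\omega'),
\end{equation*}
and let $\kappa_{\bQ}(\omega)=\kappa_{\bQ}(\omega;\Omega) \in [1,|\Omega|]$. For a
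combiner $\bS$, the symbol $\kappa_{\bS}$ stands for $\kappa_{\bQ}$ with
$\bQ_t=\bH_t^H\bS_t\bH_t+P^{-1}\bI$. In particular, $\kappa_{\bI}$ refers to the
combiner that keeps all antennas.

\begin{lemma} \label{lemma-neighbors}
Let $\omega$ be uniform on $\cM$ and let $h=H(\omega \,|\, W_k,[\bQ^{1/2}\bx])$.
Then
\begin{equation*}
h-Cn \leq \E\log\kappa_{\bQ}(\omega;\cM) \leq \E\log\kappa_{\bQ}(\omega)
 \leq h+Cn+\log\frac{|\Omega|}{|\cM|}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $\nu(\omega)$ count the elements of $\cM$ that have the same $w_k$ and the
same $[\bQ^{1/2}\bx]$ as $\omega$. Then $h=\E\log\nu$. A unit cube has squared
diameter $2Mn$, so $\nu(\omega) \leq e^{2Mn}\kappa_{\bQ}(\omega;\cM)$. This gives
the first inequality, and the second is clear.

For the third, expand $\sum_{\omega \in \cM}\kappa_{\bQ}(\omega)/\nu(\omega)$ and
fix $\omega'$. The elements $\omega$ in one unit cube contribute at most the
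maximum of the Gaussian function over that cube. These maxima add up to at most
$C^n$. The whole sum is thus at most $C^n|\Omega|$, and Jensen's inequality
completes the proof.
\end{IEEEproof}

Let $\Theta=\{2^{ln} : l=0,1,\ldots,\lceil R \rceil\}$, a set of size $O(\log P)$.
A set of messages is \textit{flat} for $\kappa_{\bQ}$ if
$2^{-n}\theta<\kappa_{\bQ} \leq \theta$ on it for some $\theta \in \Theta$. By the
pigeonhole principle, every large set has a large subset that is flat for any
bounded number of given functions. On a large flat set, Lemma
\ref{lemma-neighbors} gives
\begin{equation} \label{eq-flat}
\log\kappa_{\bQ} = H(\omega \,|\, W_k,[\bQ^{1/2}\bx])+o.
\end{equation}

For $\bxi \in \mathbb{C}^{Mn}$ and $\cM,\cM' \subseteq \Omega$ put
\begin{equation*}
\langle \cM,\cM' \rangle_{\bxi} = \frac{1}{|\Omega|}
 \sum_{\omega \in \cM,\ \omega' \in \cM':\ w_k=w_k'}
 \exp\big(2\sqrt{-1}\,\textrm{Re}\,\bxi^H\Delta\big).
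\end{equation*}
This is a positive semidefinite Hermitian form in the indicator functions of the
two sets. If $\bxi \sim \CN(0,\bQ)$, then
\begin{equation} \label{eq-fourier}
\E\langle \cM,\cM' \rangle_{\bxi}
 = \frac{1}{|\Omega|}\sum_{\omega \in \cM}\kappa_{\bQ}(\omega;\cM').
\end{equation}

\subsection{A Statistic of the Channel}

Let $\mathcal{N}$ be a maximal family of $N \times N$ matrices with eigenvalues in
$[1/P,1]$, no two of which satisfy $\frac12\bA \preceq \bA' \preceq 2\bA$. Every
matrix with eigenvalues in this range is within a factor two of a member. We
claim that
\begin{equation} \label{eq-net}
\sum_{\bA \in \mathcal{N}} 2^{-r(\bA)} \leq C(\log P)^N,
\end{equation}
where $r(\bA)$ is the rebate of a single block. Indeed, the sets
$\{\bA' : 2^{-1/2}\bA \prec \bA' \prec 2^{1/2}\bA\}$ are disjoint, and $r$ varies by
at most a constant on each. They have equal mass under the congruence-invariant
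measure $(\det\bA)^{-N}d\bA$. In terms of the eigenvalues, this measure has
density proportional to
\begin{equation*}
\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{-N}
 \leq 2^{r(\bA)}\prod_i\lambda_i^{-1}.
\end{equation*}
Integrating $2^{-r}$ over eigenvalues in $[1/(2P),2]$ proves (\ref{eq-net}).

Fix $\bS \in \mathcal{N}^n$ and $\theta_1,\ldots,\theta_N \in \Theta$. We perform $N$
rounds of sampling. In round $i$ draw $\bc_t \sim \CN(0,\bS_t)$ and
$\bzeta_t \sim \CN(0,P^{-1}\bI_M)$, independently of each other, of the channel and
of the earlier rounds. Put $\bxi_t=\bH_t^H\bc_t+\bzeta_t$. Let $\bPi_t$ project onto
the orthogonal complement of the $i-1$ vectors $\bc_t$ of the earlier rounds, and
let $\bar{\bPi}_t=\bI-\bPi_t$. Define
\begin{equation*}
\sigma_t^2=\|\bPi_t\bS_t\bPi_t\|, \qquad a_t=\|\bPi_t\bc_t\|^2, \qquad
\rho_t=\Big(\frac{a_t+P^{-1}}{\sigma_t^2}\Big)^{M}, \qquad \rho=\prod_t\rho_t.
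\end{equation*}
The Courant--Fischer theorem gives $1 \geq \sigma_t^2 \geq \lambda_{t,i} \geq 1/P$.
Finally let
\begin{equation*}
\bQ_t^{(i)}=\bH_t^H\bar{\bPi}_t\bS_t\bar{\bPi}_t\bH_t+\sigma_t^2\bI, \qquad
\cL_i=\{\omega : \kappa_{\bQ^{(i)}}(\omega) \leq \theta_i\}, \qquad
T_i=\frac{\rho\,\langle \cL_i,\cL_i \rangle_{\bxi}}{\theta_i} \geq 0.
\end{equation*}

\begin{lemma} \label{lemma-moment}
If the function $\bx(\omega)$ is fixed and $\bH_k$ is iid Gaussian, then
$\E[T_1 \cdots T_N] \leq C^n$.
\end{lemma}
\begin{IEEEproof}
Condition on the vectors $\bc_t$, $\bzeta_t$ and $\bH_t^H\bc_t$ of the rounds before
$i$. They determine $T_1,\ldots,T_{i-1}$ and $\bar{\bPi}_t\bH_t$, and hence
$\bQ^{(i)}$ and $\cL_i$. They leave $\bPi_t\bH_t$ Gaussian. Given also the new
vectors $\bc_t$, the $\bxi_t$ are thus independent with laws
$\CN(\bH_t^H\bar{\bPi}_t\bc_t,(a_t+P^{-1})\bI)$.

Let $j=\lceil a_t/\sigma_t^2 \rceil+1$, so that $a_t+P^{-1} \leq j\sigma_t^2$. The
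density of $\bxi_t$ just described, multiplied by $\rho_t$, is at most $j^M$ times
the density of $\CN(\bH_t^H\bar{\bPi}_t\bc_t,j\sigma_t^2\bI)$. Also,
$\bc_t^H\bS_t^{-1}\bc_t \geq a_t/\sigma_t^2 \geq j-2$. The density of $\bc_t$ is
therefore at most $2^Ne^{1-j/2}$ times that of $\CN(0,2\bS_t)$. Integrating over
$\bc_t$, we find that the law of $\bxi_t$ weighted by $\rho_t$ is dominated by
\begin{equation*}
\sum_{j \geq 1} 2^Ne^{1-j/2}j^M\;
 \CN\big(0,\ 2\bH_t^H\bar{\bPi}_t\bS_t\bar{\bPi}_t\bH_t+j\sigma_t^2\bI\big).
\end{equation*}
The coefficients have a bounded sum, and each covariance dominates $\bQ_t^{(i)}$.
Take the product over $t$. Since $\langle \cL_i,\cL_i \rangle_{\bxi} \geq 0$, we may
integrate it against the dominating measure. By (\ref{eq-fourier}) and the
definition of $\cL_i$, each Gaussian component contributes at most $\theta_i$.
Hence the conditional mean of $T_i$ is at most $C^n$. Apply this for
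$i=N,\ldots,1$.
\end{IEEEproof}

The statistic is
\begin{equation*}
Z_k = 1+\sum_{\bS \in \mathcal{N}^n}\ \sum_{\theta_1,\ldots,\theta_N \in \Theta}
 2^{-r(\bS)}\,\E[T_1 \cdots T_N \,|\, \bH_k].
\end{equation*}
It is a function of $\bH_k$ and of the value of $F$. By (\ref{eq-net}) and Lemma
\ref{lemma-moment}, its mean would be at most $(\log P)^{Cn}$ if $\bH_k$ were
independent of $F$.

\subsection{Choice of the Realization}

The Donsker--Varadhan inequality states that
$\E_{\mathsf P}\log Z \leq D({\mathsf P}\|{\mathsf Q})+\log\E_{\mathsf Q}Z$ for any
laws ${\mathsf P},{\mathsf Q}$ and any positive $Z$. With the independence of the
$\bH_k$ and (\ref{eq-feedback}), it gives
\begin{equation} \label{eq-dv}
\E\sum_k\log Z_k \leq \sum_k I(F;\bH_k)+o \leq I(F;\bH)+o \leq bn\log P+o.
\end{equation}
Let $p_e \to 0$ be the error probability. By Markov's inequality, with probability
tending to one the realization of $(F,\bH)$ satisfies the first bound in
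(\ref{eq-norms}), has conditional error probability at most $\sqrt{p_e}$, and has
conditional mean energy at most $nP\log P$. Since $\log Z_k \geq 0$, we can fix such
a realization for which also
\begin{equation} \label{eq-good}
\sum_k\log Z_k \leq bn\log P+o.
\end{equation}
At least half of the message tuples then have error probability at most
$4\sqrt{p_e}$ and energy at most $4nP\log P$. Call this set $\cM_0$. We construct
large sets $\cM_0 \supseteq \cM_1 \supseteq \cdots \supseteq \cM_K$, one for each
mobile, passing to a subsequence of $P$ each time.

\subsection{The Smallest Combiner}

Suppose that $\cM_{k-1}$ has been chosen. A sequence of pairs $(\bS,\cM)$, defined
along some subsequence of $P$, is \textit{admissible} if $\bS$ is a combiner,
$\cM \subseteq \cM_{k-1}$ is large, $v(\bS)/(n\log P)$ converges, and
\begin{equation} \label{eq-admissible}
v(\bS)+\log\kappa_{\bS}(\omega) \geq v(\bI)+\log\kappa_{\bI}(\omega)-o
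 \qquad \textrm{uniformly on } \cM.
\end{equation}
The pair $(\bI,\cM_{k-1})$ is admissible. Choose an admissible sequence whose limit
is within $\epsilon^2/2$ of the infimum of all such limits.

We may assume that $\bS \in \mathcal{N}^n$. To see this, raise all eigenvalues to at
least $1/P$ and then pass to a member of $\mathcal{N}$ within a factor two. This
changes $v$ by $O(n)$, and it changes $\bH_t^H\bS_t\bH_t+P^{-1}\bI$ by a factor of at
most $C(1+\|\bH_t\|^2)$. On a large subset that is flat for the old and the new
$\kappa_{\bS}$, the change in $\log\kappa_{\bS}$ is negligible by (\ref{eq-compare}),
(\ref{eq-small}) and (\ref{eq-flat}).

Define
\begin{equation*}
\bar{\bQ}_t^{(i)}=\frac{\bH_t^H\bS_t\bH_t+\lambda_{t,i}\bI}{2(1+\|\bH_t\|^2)}.
\end{equation*}
Let $\cM_k \subseteq \cM$ be a large set that is flat for $\kappa_{\bI}$, for
$\kappa_{\bS}$ with level $\theta_0$, and for each $\kappa_{\bar{\bQ}^{(i)}}$ with
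level $\theta_i$. We use these levels and $\bS_k=\bS$ in the sampling rounds. From
$\bS_t \preceq 2\bar{\bPi}_t\bS_t\bar{\bPi}_t+2\sigma_t^2\bI$ and
$\lambda_{t,i} \leq \sigma_t^2$ we get $\bar{\bQ}_t^{(i)} \preceq \bQ_t^{(i)}$. Hence
$\cM_k \subseteq \cL_i$, whatever the outcome of the earlier rounds.

\subsection{Lower Bound on the Statistic}

\begin{lemma} \label{lemma-lower}
For the fixed channel and the above choices,
\begin{equation*}
\log Z_k \geq \sum_{i=1}^N\log\frac{\theta_0}{\theta_i}-r(\bS)
 -2\epsilon MN\,n\log P-o.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Fix $i$ and the outcomes of the earlier rounds. Expectations are over round $i$
only, so $\bxi_t \sim \CN(0,\bH_t^H\bS_t\bH_t+P^{-1}\bI)$.

\textit{Step 1: The total.} Let $\cM'$ be any subset of $\cM_k$ with at least half of
its elements. By (\ref{eq-fourier}), Jensen's inequality and Lemma
\ref{lemma-neighbors},
\begin{equation} \label{eq-total}
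2^{-\eta}\theta_0 \leq \E\langle \cM',\cM' \rangle_{\bxi} \leq \theta_0, \qquad
\E\langle \cM',\cL_i \rangle_{\bxi} \geq 2^{-\eta}\theta_0,
\end{equation}
where $\eta=2\log(2|\Omega|/|\cM_k|)+Cn$ is negligible. The last inequality holds
because $\cM' \subseteq \cL_i$ and all terms in (\ref{eq-fourier}) are nonnegative.

\textit{Step 2: High and low frequencies.} Let
$\mathcal{T}=\{t : \sigma_t^2>P^{\epsilon-1}\}$. For $t \in \mathcal{T}$ put
$e_t=\exp(-P^{\epsilon}a_t/\sigma_t^2)$ and $\phi_t=(1-e_t)^M$. Write
\begin{equation*}
1=\sum_{J \subseteq \mathcal{T}}\ \prod_{t \in J}(1-\phi_t)
 \prod_{t \in \mathcal{T} \setminus J}\phi_t=\psi_{\rm hi}+\psi_{\rm lo},
\end{equation*}
where $\psi_{\rm hi}$ collects the terms with $|J|<\epsilon n$. We have
$\phi_t \leq P^{\epsilon M}\rho_t$ for $t \in \mathcal{T}$, and
$1 \leq P^{\epsilon M}\rho_t$ for $t \notin \mathcal{T}$. For every $t$ we have
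$1 \leq P^M\rho_t$, which we use when $t \in J$. Therefore
\begin{equation} \label{eq-high}
0 \leq \psi_{\rm hi} \leq \min\big(1,\ 2^nP^{2\epsilon Mn}\rho\big).
\end{equation}

By the binomial theorem, $\psi_{\rm lo}$ is a linear combination of products
$\prod_t e_t^{l_t}$. Here $\bl \in \{0,\ldots,M\}^n$ is supported in $\mathcal{T}$ and
has at least $\epsilon n$ nonzero entries. The absolute values of the coefficients
add up to at most $2^{(M+1)n}$. Multiplying the law of $(\bc_t)$ by such a product
gives the Gaussian law with covariances
\begin{equation*}
\bS_t^{\bl}=\big(\bS_t^{-1}+l_tP^{\epsilon}\sigma_t^{-2}\bPi_t\big)^{-1} \preceq \bS_t,
\end{equation*}
times the constant $\prod_t\det\bS_t^{\bl}/\det\bS_t$. This constant is at most
$2^{v(\bS^{\bl})-v(\bS)}$, since $\det(\bI+P\bA)/\det\bA=\det(\bA^{-1}+P\bI)$ is
decreasing in $\bA$. So (\ref{eq-fourier}) gives
\begin{equation} \label{eq-low}
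0 \leq \E\Big[\prod_t e_t^{l_t}\,\langle \cM',\cL_i \rangle_{\bxi}\Big]
 \leq \max_{\omega \in \cM'}\ 2^{v(\bS^{\bl})-v(\bS)}\kappa_{\bS^{\bl}}(\omega).
\end{equation}

\textit{Step 3: The low part is small.} Each $\bS^{\bl}$ is a combiner of much
smaller volume than $\bS$. Indeed, suppose $l_t \geq 1$, and take a unit vector $\bu$
in the range of $\bPi_t$ with $\bu^H\bS_t\bu=\sigma_t^2$. Since
$(\bS_t^{\bl})^{-1} \succeq P^{\epsilon}\sigma_t^{-2}\bu\bu^H$, we have
$\bu^H\bS_t^{\bl}\bu \leq P^{-\epsilon}\sigma_t^2$. For $\bA \succeq \bB \succ 0$ one has
$\det\bA/\det\bB \geq \bu^H\bA\bu/\bu^H\bB\bu$, and so
\begin{equation*}
\frac{\det(\bI+P\bS_t)}{\det(\bI+P\bS_t^{\bl})}
 \geq \frac{1+P\sigma_t^2}{1+P^{1-\epsilon}\sigma_t^2} \geq \frac{P^{\epsilon}}{2}.
\end{equation*}
It follows that $v(\bS^{\bl}) \leq v(\bS)-\epsilon^2n\log P+n$.

Call $\omega \in \cM_k$ \textit{bad} if one of these $\bl$ satisfies
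\begin{equation*}
2^{v(\bS^{\bl})-v(\bS)}\kappa_{\bS^{\bl}}(\omega)>2^{-\eta-1-(M+1)n}\,\theta_0.
\end{equation*}
For all large $P$ and all outcomes of the earlier rounds, at most half of $\cM_k$ is
bad. Otherwise, along a subsequence, a single $\bl$ would serve a fraction
$\frac12(M+1)^{-n}$ of $\cM_k$. This is a large set, and on it $\bS^{\bl}$ satisfies
(\ref{eq-admissible}), because $\theta_0 \geq \kappa_{\bS}$. A further subsequence
would then be admissible with a limit smaller by at least $\epsilon^2$. This
contradicts the choice of $\bS$.

Let $\cM'$ be the set of elements of $\cM_k$ that are not bad. By (\ref{eq-low}),
\begin{equation*}
\big|\E[\psi_{\rm lo}\langle \cM',\cL_i \rangle_{\bxi}]\big| \leq 2^{-\eta-1}\theta_0.
\end{equation*}

\textit{Step 4: The high part is large.} By (\ref{eq-total}), Step 3 and the
Cauchy--Schwarz inequality,
\begin{equation*}
2^{-\eta-1}\theta_0 \leq \big|\E[\psi_{\rm hi}\langle \cM',\cL_i \rangle_{\bxi}]\big|
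 \leq \theta_0^{1/2}\,\big(\E[\psi_{\rm hi}\langle \cL_i,\cL_i \rangle_{\bxi}]\big)^{1/2}.
\end{equation*}
Together with (\ref{eq-high}), this gives
\begin{equation*}
\E\,T_i \geq 2^{-2\eta-2-n}\,P^{-2\epsilon Mn}\,\frac{\theta_0}{\theta_i}.
\end{equation*}
The right side does not depend on the earlier rounds. Applying the bound for
$i=N,\ldots,1$ and keeping one term of the sum that defines $Z_k$ proves the lemma.
\end{IEEEproof}

\subsection{Completion of the Proof}

Let $\Omega^*=\cM_K$. This set is large, satisfies (\ref{eq-norms}), and is flat for
all the functions used above. For each mobile, (\ref{eq-flat}), (\ref{eq-compare})
and (\ref{eq-small}) give
\begin{align*}
\log\kappa_{\bI} &= H(\omega|W_k,Y_k)+o,\\
\log\theta_0 &= H(\omega|W_k,U_k)+o,\\
\log\theta_i &= H(\omega|W_k,U_k,X_k^{(i)})+o.
\end{align*}
Substituting the first two of these into (\ref{eq-admissible}), we get
\begin{equation*}
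v(\bI)-v(\bS_k)-o \leq H(Y_k|W_k)-H(U_k|W_k) \leq H(Y_k|U_k,W_k).
\end{equation*}
This proves (\ref{eq-saturate}).

On the other hand, $U_k$ confines $\bH_{k,t}\bx_t$ to a box whose sides are of order
$\lambda_{k,t,i}^{-1/2}$. Hence $H(Y_k|U_k) \leq v(\bI)-v(\bS_k)+Cn$, and so
$I(W_k;Y_k|U_k)=o$. Let $\by_k$ be the noisy output of mobile $k$. Every message in
$\Omega^*$ has vanishing error probability, so Fano's inequality gives
$H(W_k|\by_k)=o$. Also $I(W_k;\by_k|Y_k) \leq Cn$, since $\by_k-Y_k$ is the noise plus
a bounded rounding error. Thus $H(W_k|Y_k)=o$, and
\begin{equation*}
H(W_k|U_k) \leq H(W_k|Y_k)+I(W_k;Y_k|U_k)=o,
\end{equation*}
which is (\ref{eq-decode}).

Finally, by (\ref{eq-decode}),
\begin{equation*}
\log\frac{\theta_0}{\theta_i}=H(X_k^{(i)}|W_k,U_k)+o=H(X_k^{(i)}|U_k)+o.
\end{equation*}
Summing Lemma \ref{lemma-lower} over $k$ and using (\ref{eq-good}) gives
(\ref{eq-cost}).

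\end{document}
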